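\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,dsfont,hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\one}{\mathds{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\vph}{\varphi}
\newcommand{\vare}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\simp}{\mathrm{sim}}

\begin{document}

\title[Approximation and fractional smoothness: a short proof]
{A short proof of the relation between approximation and
fractional smoothness for L\'evy processes}
\author{Claude}
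\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a square integrable L\'evy martingale. C.~Geiss, S.~Geiss and
Laukkarinen characterized the Malliavin Besov regularity of certain
stochastic integrals by the $L_2$-rate of their discrete time approximation
with respect to $X$ or its stochastic exponential. We give a short,
self-contained proof of this characterization and of the accompanying limit
formulas. A single identity covers both integrators and all discrete
strategies. For equidistant nets the error is then compared directly with the
$K$-functional, so that no result from the Gaussian case is needed.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the error made when a stochastic integral is replaced by
a sum over a finite time-net. In Stochastic Finance this is the error of a
hedging portfolio that can be rebalanced only finitely often. For the Brownian
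motion and the geometric Brownian motion its $L_2$-norm was studied by Gobet
and Temam \cite{GT}, S.~Geiss \cite{G}, and C.~Geiss and S.~Geiss \cite{GG}.
S.~Geiss and Hujo \cite{GH} showed that the rate of convergence describes the
Besov spaces $\B_{2,q}^\theta$ obtained by real interpolation between $L_2$
and the Malliavin Sobolev space $\DD_{1,2}$. Exponential L\'evy models were
considered by Brod\'en and Tankov \cite{BT}.
\smallskip

C.~Geiss, S.~Geiss and Laukkarinen \cite{GGL} carried the results of \cite{GH}
over to a square integrable L\'evy martingale $X$ and its Dol\'eans-Dade
exponential $S$. For $Y\in\{X,S\}$ and integrals
$F=\int_{(0,1]}\vph_{u-}dX_u$ from a space $\M$ recalled below, they consider
\[
 a_Y^{\opt}(F;\tau)=\inf\Big\|F-\sum_{k=1}^N w_{k-1}(Y_{t_k}-Y_{t_{k-1}})\Big\|_{L_2}
\]
and the error of a Riemann type approximation. Their main result
\cite[Theorems 3.6 and 3.8]{GGL} characterizes $\B_{2,q}^\theta$ by the
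behavior of these errors on equidistant nets, characterizes $\B_{2,2}^\theta$
by the rate $N^{-1/2}$ on nets that concentrate near $t=1$, and identifies the
asymptotic constant. The proof estimates the Riemann error, computes the
optimal strategy, and compares the two. It then passes to the Hermite expansion
of an auxiliary function in order to apply the theorems of \cite{GH}.
\smallskip

The purpose of this note is to prove the whole result, as Theorems
\ref{thm:equidistant} and \ref{thm:adapted} below, from It\^o's isometry and
the basic properties of the chaos expansion. There are three steps.
\medskip

(a) An operator $J$ of norm at most $\sqrt{\E X_1^2\,|\tau|}$, where $|\tau|$
is the mesh size, has the property that $I-J$ turns every discrete integral
with respect to $S$ into one with respect to $X$. This gives one identity for
the errors of \emph{all} strategies. The optimal strategy for $S$ is never
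computed.
\smallskip

(b) A reflection at the points of the equidistant net shows that, for each
$N$, the error is equivalent to the $K$-functional of $(L_2,\DD_{1,2})$ at
$N^{-1/2}$, up to a term of order $N^{-1/2}$. All pairs $(\theta,q)$ follow at
once.
\smallskip

(c) On the non-equidistant nets the limit formula is checked for monomials,
where it is the convergence of a Riemann sum. It then holds in $[0,\infty]$ for
every $F\in\M$, so the rate needs no separate proof.
\medskip

Several ingredients are not new. The functions $H_Y$ that describe the error
come from \cite{GGL}. So does the absorption of a term of relative size
$\sqrt{|\tau|}$, which is used there for the Riemann strategy; step (a) extends
it to all strategies. The description of Besov spaces by a generating function
of the chaos norms is due to \cite{GH}, see also Laukkarinen \cite{L} for jump
processes. The $K$-functional of a weighted $\ell_2$-couple is classical
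\cite[Chapter 5]{BL}, and the reflection in (b) is a form of the
Hermite--Hadamard inequality. The mean value argument in (c) is used in the
same way by H.~Geiss, S.~Geiss and Hinkkanen \cite{GGH}, who build on S.~Geiss
and Toivola \cite{GTo}. Among later work, S.~Geiss and Nguyen \cite{GN} relate
non-equidistant nets to interpolation with $q=2$ for general martingale
integrands, and \cite{GGH} compares the projections for the Brownian and the
geometric Brownian motion by means of their explicit form. No result of these
papers is used in our proofs.
\medskip

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:approx} contains
the reduction to a deterministic problem (Theorem \ref{thm:reduction}) and the
two main theorems. On the way we recover the other two approximation theorems of
\cite{GGL} as Corollaries \ref{cor:simopt} and \ref{cor:lower}, which the main
theorems do not depend on. Section \ref{sec:examples} gives two examples.
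Statement numbers of \cite{GGL} refer to the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L_2=L_2(\Omega,\ftn_1,\PP)$. For
$G\in L_2$, the c\`adl\`ag version of the martingale $\E(G|\ftn_t)$ is denoted
by $G_t$. As usual, $1/\infty:=0$.

\subsection{L\'evy processes}
Let $X=(X_t)_{t\in[0,1]}$ be a square integrable L\'evy process with mean zero,
Gaussian variance $\sigma^2$, L\'evy measure $\nu$ and augmented natural
filtration $(\ftn_t)_{t\in[0,1]}$. Put
\[
 \mu(dx):=\sigma^2\delta_0(dx)+x^2\nu(dx),\qquad m:=\mu(\R)=\E X_1^2,
\]
and assume $m>0$. For predictable $\lambda\in L_2([0,1]\times\Omega)$,
It\^o's isometry reads
\[
 \Big\|\int_{(0,1]}\lambda_u\,dX_u\Big\|^2=m\int_0^1\|\lambda_u\|^2du .
\]
On the right-hand side a c\`adl\`ag process and its left limits can be
interchanged.

Let $I_n$ be the multiple integrals with respect to the random measure $M$ on
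$(0,1]\times\R$ that is given by $\sigma\,dW_t$ on $\{x=0\}$ and by
$x\tilde N(dt,dx)$ elsewhere. Here $W$ and $\tilde N$ are the Brownian motion
and the compensated jump measure of $X$, so that $X_t=M((0,t]\times\R)$.
By It\^o \cite{I}, every $F\in L_2$ has an orthogonal expansion
$F=\sum_{n\ge0}I_n(f_n)$ with symmetric kernels, and
\[
 c_n:=\|I_n(f_n)\|^2=n!\,\|f_n\|^2_{L_2((dt\otimes\mu)^{\otimes n})} .
\]
One obtains $F_t$ by multiplying each $f_n$ by $\one_{(0,t]}^{\otimes n}$.

\subsection{Real interpolation and Besov spaces}
The space $\DD_{1,2}$ consists of the $F\in L_2$ for which
$\|F\|_{\DD_{1,2}}^2:=\sum_{n\ge0}(n+1)c_n$ is finite. For $u>0$ let
\[
 K(u,F):=\inf_{G\in\DD_{1,2}}\big\{\|F-G\|+u\|G\|_{\DD_{1,2}}\big\}.
\]

\begin{definition}
For $\theta\in(0,1)$ and $q\in[1,\infty]$ we write $F\in\B_{2,q}^\theta$ if
$u^{-\theta}K(u,F)$ belongs to $L_q((0,\infty),du/u)$. We also set
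$\B^1_{2,2}:=\DD_{1,2}$.
\end{definition}

Since $K(u,F)\le\|F\|$, only $u\le1$ matters. The function $K(u,F)$ is
non-decreasing and $K(u,F)/u$ is non-increasing in $u$. So $u^{-\theta}K(u,F)$
varies by a factor of at most $2$ on $[(N+1)^{-1/2},N^{-1/2}]$. The
$du/u$-measure of this interval lies between $1/(4N)$ and $1/(2N)$. Therefore
\begin{equation}\label{eq:discrete}
 F\in\B_{2,q}^\theta\iff
 \big(N^{\frac\theta2-\frac1q}K(N^{-\frac12},F)\big)_{N\ge1}\in\ell_q .
\end{equation}

\begin{lemma}\label{lem:K}
Let $\E F=0$, $h\in(0,1]$ and $\Lambda(h):=\sum_{n\ge1}c_n(1-(1-h)^n)$. Then
\[ \Lambda(h)\le K(\sqrt h,F)^2\le8\Lambda(h). \]
\end{lemma}

\begin{proof}
Put $\kappa^2:=\sum_{n\ge1}c_n\min\{1,(n+1)h\}$ and let $P_n$ be the projection
onto the $n$-th chaos. For $G\in\DD_{1,2}$ we have
\[
 \min\{1,\sqrt{(n+1)h}\}\,\|P_nF\|\le\|P_n(F-G)\|+\sqrt{(n+1)h}\,\|P_nG\|,
\]
and taking $\ell_2$-norms gives $\kappa\le K(\sqrt h,F)$. The choice
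$G=\sum_{(n+1)h\le1}P_nF$ gives $K(\sqrt h,F)\le\sqrt2\,\kappa$. Finally,
$\kappa^2/4\le\Lambda(h)\le\kappa^2$, because for $n\ge1$
\[
 \tfrac14\min\{1,(n+1)h\}\le1-e^{-nh}\le1-(1-h)^n\le\min\{1,nh\}.\qedhere
\]
\end{proof}

\subsection{The stochastic exponential}
For $a\in[0,1]$ let $S^a$ be the solution of
$S_t^a=1+\int_{(a,t]}S^a_{u-}dX_u$, and let $S:=S^0$. We use the standard facts
that $S_t=S_aS^a_t$, that $S^a$ is independent of $\ftn_a$, and that
$\E(S_t^a-1)^2=e^{m(t-a)}-1$. To treat both integrators together we set
\[
 \vare:=0,\ \ Z_t^a:=X_t-X_a\ \text{ if }Y=X,\qquad
 \vare:=1,\ \ Z_t^a:=S_t^a-1\ \text{ if }Y=S .
\]
In both cases $Z^a$ is the unique solution of
\begin{equation}\label{eq:Z}
 Z_t^a=\int_{(a,t]}(1+\vare Z^a_{u-})\,dX_u,\qquad t\in[a,1].
\end{equation}
Some statements about $S$ require, as in \cite{GGL}, that
\begin{equation}\label{eq:nonzero}
 S_t\neq0\ \text{ a.s.\ for each } t\in[0,1].
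\end{equation}

\subsection{The space $\M$}

\begin{definition}[\cite{GGL}]
A random variable $F=\sum_{n\ge1}I_n(f_n)\in L_2$ belongs to $\M$ if its
symmetric kernels satisfy
\[
 f_n((t_1,x_1),\dots,(t_n,x_n))=h_{n-1}(x_1,\dots,x_{n-1})
 \quad\text{whenever } t_1<\dots<t_n,
\]
for some $h_0\in\R$ and symmetric $h_n\in L_2(\mu^{\otimes n})$, $n\ge1$.
\end{definition}

For $F\in\M$ we have $c_{n+1}=m\,(n+1)!\,\|h_n\|^2_{L_2(\mu^{\otimes n})}$. Hence
\[
 \vph_t:=h_0+\sum_{n\ge1}(n+1)I_n\big(h_n\one_{(0,t]}^{\otimes n}\big),
 \qquad t\in[0,1),
\]
is a martingale with $m\|\vph_t\|^2=\sum_{n\ge1}nc_nt^{n-1}$, and we take it to
be c\`adl\`ag. We need two facts.
\medskip

(a) {\bf The integrand.} Write $I_{n+1}(f_{n+1})$ as an iterated integral. The
outer integrand at $(u,x)$ is $(n+1)I_n(h_n\one_{(0,u)}^{\otimes n})$. It does
not depend on $x$, so the outer integral is an integral with respect to $X$.
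Summation over $n$ gives
\begin{equation}\label{eq:F}
 F_t=\int_{(0,t]}\vph_{u-}\,dX_u,\qquad t\in[0,1],
\end{equation}
where the value of the integrand at $u=1$ is irrelevant.
\medskip

(b) {\bf The functions $H_Y$.} Consider the martingale
$\psi_t:=\vph_t-\vare F_t$, $t\in[0,1)$. On $0<t_1<\dots<t_n\le t$, the $n$-th
kernel of $\psi_t$ equals
\[
 A_n^Y(x_1,\dots,x_n):=(n+1)h_n(x_1,\dots,x_n)-\vare h_{n-1}(x_1,\dots,x_{n-1}).
\]
Thus $\|\psi_t\|^2=h_0^2+\sum_{n\ge1}n!\,t^n\|A_n^Y\|^2_{L_2(\mu^{\otimes n})}$.
We define $H_Y\ge0$ on $[0,1)$ by
\[
 H_Y^2(t):=m\frac{d}{dt}\|\psi_t\|^2
 =m\sum_{n\ge1}n\,n!\,t^{n-1}\|A_n^Y\|^2_{L_2(\mu^{\otimes n})}.
\]
This is the function of \cite[Theorem 3.3]{GGL}. It is a power series with
non-negative coefficients, and
\begin{equation}\label{eq:H}
 m\|\psi_t-\psi_s\|^2=\int_s^tH_Y^2(u)\,du,\qquad
 H_X^2(t)=\sum_{n\ge2}n(n-1)c_nt^{n-2}.
\end{equation}

\section{Approximation of stochastic integrals}\label{sec:approx}

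Throughout this section $F\in\M$ is fixed. Let $\Tau_N$ be the set of
deterministic nets $\tau=(t_k)_{k=0}^N$ with $0=t_0<\dots<t_N=1$. We write
$\Delta_k:=t_k-t_{k-1}$ and $|\tau|:=\max_k\Delta_k$. A \emph{strategy} is a
sequence $v=(v_{k-1})_{k=1}^N$ with $v_{k-1}\in L_2(\ftn_{t_{k-1}})$, and its
error is
\[ R(v):=F-\sum_{k=1}^Nv_{k-1}Z_{t_k}^{t_{k-1}} . \]

\begin{definition}
Let $Y\in\{X,S\}$ and $\tau\in\Tau_N$.
\begin{enumerate}[(i)]
\item $a_Y^{\simp}(F;\tau):=\|R(v)\|$ for the strategy $v_{k-1}=\vph_{t_{k-1}}$.
\item $a_Y^{\opt}(F;\tau):=\inf\|F-\sum_{k=1}^Nw_{k-1}(Y_{t_k}-Y_{t_{k-1}})\|$,
where $w_{k-1}$ is $\ftn_{t_{k-1}}$-measurable and each summand belongs to $L_2$.
\item $D_Y(\tau)^2:=\int_0^1\rho_\tau(t)H_Y^2(t)\,dt$, where
$\rho_\tau(t):=t_k-t$ for $t\in[t_{k-1},t_k)$.
\end{enumerate}
\end{definition}

In \cite{GGL}, $a_S^{\simp}(F;\tau)$ is called $a_S^{\simp}(F;\tau,\Omega^N)$.
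We have $w(S_b-S_a)=wS_aZ_b^a$, and $Z_b^a$ is independent of $\ftn_a$. So
$a_S^{\opt}$ is the infimum of $\|R(v)\|$ over the strategies with
\begin{equation}\label{eq:admissible}
 v_{k-1}=0\ \text{ outside }\ A_k:=\{S_{t_{k-1}}\ne0\},\qquad k=1,\dots,N,
\end{equation}
while $a_X^{\opt}$ is the infimum over all strategies. In particular,
\eqref{eq:nonzero} implies $a_S^{\opt}\le a_S^{\simp}$.

The first theorem reduces all errors to $D_Y$. It contains
\cite[Theorem 3.3]{GGL}.

\begin{theorem}\label{thm:reduction}
For $\tau\in\Tau_N$ and $\delta:=\sqrt{m|\tau|}$ the following holds:
\begin{enumerate}[{\rm (i)}]
\item $a_X^{\opt}(F;\tau)=a_X^{\simp}(F;\tau)=D_X(\tau)$.
\item Both $a_S^{\opt}(F;\tau)$ and $a_S^{\simp}(F;\tau)$ are at least
$D_S(\tau)/(1+\delta)$. If $\delta<1$, then
$a_S^{\simp}(F;\tau)\le D_S(\tau)/(1-\delta)$.
\item $|D_S(\tau)-D_X(\tau)|\le\delta\|F\|$.
\end{enumerate}
\end{theorem}

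\begin{proof}
For $G\in L_2$ put
\[ JG:=\sum_{k=1}^N\int_{(t_{k-1},t_k]}(G_{u-}-G_{t_{k-1}})\,dX_u . \]
By the isometry and the orthogonality of martingale increments,
\begin{equation}\label{eq:J}
\begin{split}
 \|JG\|^2&=m\sum_{k=1}^N\int_{t_{k-1}}^{t_k}\|G_u-G_{t_{k-1}}\|^2du\\
 &\le\delta^2\sum_{k=1}^N\|G_{t_k}-G_{t_{k-1}}\|^2\le\delta^2\|G\|^2 .
\end{split}
\end{equation}
Let $v$ be any strategy, $R:=R(v)$ and $a:=t_{k-1}$. For $u\in[a,t_k]$ we have
$R_u-R_a=F_u-F_a-v_{k-1}Z_u^a$. By \eqref{eq:Z} and \eqref{eq:F}, the integrand
of $R-\vare JR$ on $(a,t_k]$ is therefore
\[
 \big[\vph_{u-}-v_{k-1}(1+\vare Z^a_{u-})\big]
 -\vare\big[F_{u-}-F_a-v_{k-1}Z^a_{u-}\big].
\]
The terms with $Z^a$ cancel, and we are left with
\begin{equation}\label{eq:identity}
 R-\vare JR=\sum_{k=1}^N\int_{(t_{k-1},t_k]}
 \big[(\psi_{u-}-\psi_{t_{k-1}})+(\vph_{t_{k-1}}-v_{k-1})\big]\,dX_u .
\end{equation}
The two parts of the integrand are orthogonal, as $\psi$ is a martingale.
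Moreover, \eqref{eq:H} and Fubini's theorem give
\begin{equation}\label{eq:D}
 m\sum_{k=1}^N\int_{t_{k-1}}^{t_k}\|\psi_u-\psi_{t_{k-1}}\|^2du=D_Y(\tau)^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:pythagoras}
 \|R-\vare JR\|^2=D_Y(\tau)^2+m\sum_{k=1}^N\Delta_k\|\vph_{t_{k-1}}-v_{k-1}\|^2 .
\end{equation}
For $\vare=0$ this proves (i). For $\vare=1$ it proves (ii), since by
\eqref{eq:J}
\[ (1-\delta)\|R\|\le\|R-JR\|\le(1+\delta)\|R\|. \]
The martingales $\psi$ for $Y=X$ and $Y=S$ differ by $(F_t)$. So \eqref{eq:D}
and the triangle inequality in $L_2([0,1]\times\Omega)$ give
$|D_S(\tau)-D_X(\tau)|\le\|JF\|$, and (iii) follows from \eqref{eq:J}.
\end{proof}

The next two statements are by-products. The first one is
\cite[Theorem 3.4]{GGL} and allows $S$ to vanish.

\begin{corollary}\label{cor:simopt}
Let $Y=S$ and $v^*_{k-1}:=\one_{A_k}\vph_{t_{k-1}}$ with $A_k$ from
\eqref{eq:admissible}. There is a $c>0$, depending only on $m$, such that
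\[
 0\le\|R(v^*)\|-a_S^{\opt}(F;\tau)
 \le c\big[|\tau|\,\|F\|+\sqrt{|\tau|}\,a_X^{\opt}(F;\tau)\big].
\]
\end{corollary}

\begin{proof}
The left inequality holds because $v^*$ satisfies \eqref{eq:admissible}. For
any $v$ satisfying \eqref{eq:admissible} we have the orthogonal decomposition
$R(v)=B+R'(v)$, where $B:=\sum_k\one_{A_k^c}(F_{t_k}-F_{t_{k-1}})$. Identity
\eqref{eq:identity} holds for $R'(v)$ with the $k$-th term multiplied by
$\one_{A_k}$. As in \eqref{eq:pythagoras}, it follows that $\|(I-J)R'(v)\|$ is
minimal at $v^*$, with a value $D'\le D_S(\tau)$. If $\delta\le1/2$, then
\[
 \|R'(v^*)\|-\|R'(v)\|\le\frac{D'}{1-\delta}-\frac{D'}{1+\delta}
 \le3\delta\big[a_X^{\opt}(F;\tau)+\delta\|F\|\big].
\]
The same bound holds for $\|R(v^*)\|-\|R(v)\|$, since
$x\mapsto(\|B\|^2+x^2)^{1/2}$ is non-decreasing and $1$-Lipschitz on
$[0,\infty)$. If $\delta>1/2$, we use
\[
 \|F-R(v^*)\|^2\le\sum_{k=1}^N\|\vph_{t_{k-1}}\|^2(e^{m\Delta_k}-1)
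 \le e^m\,m\int_0^1\|\vph_u\|^2du=e^m\|F\|^2
\]
to get $\|R(v^*)\|\le4\delta^2(1+e^{m/2})\|F\|$.
\end{proof}

The second one is the lower bound of \cite[Theorem 3.5]{GGL}, here for every
$N$ and without assumption \eqref{eq:nonzero}.

\begin{corollary}\label{cor:lower}
Let $Y\in\{X,S\}$ and assume that $F$ is not a.s.\ an affine function of $Y_1$.
Then, for all $N\ge1$ and $\tau\in\Tau_N$,
\[ \sqrt N\,a_Y^{\opt}(F;\tau)\ge\frac{H_Y(1/2)}{\sqrt8\,(1+\sqrt m)}>0 . \]
\end{corollary}

\begin{proof}
As in \cite{GGL}, the monotonicity of $H_Y$ and the Cauchy--Schwarz inequality
give
\[
 D_Y(\tau)^2\ge\frac{H_Y^2(1/2)}2\sum_{k=1}^N
 \big(t_k\vee\tfrac12-t_{k-1}\vee\tfrac12\big)^2\ge\frac{H_Y^2(1/2)}{8N}.
\]
Now apply Theorem \ref{thm:reduction} with $\delta\le\sqrt m$. If $H_Y(1/2)=0$,
then $H_Y\equiv0$ and $\psi\equiv h_0$. So
$F_t=\int_{(0,t]}(h_0+\vare F_{u-})dX_u$, and uniqueness for this equation
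yields $F=h_0Z_1^0=h_0(Y_1-Y_0)$, which we have excluded.
\end{proof}

We come to the main theorems. For $\theta\in(0,1]$ let $\tau_N^\theta$ be the
net with the points
\[ t_k=1-\Big(1-\frac kN\Big)^{1/\theta},\qquad k=0,\dots,N, \]
so that $\tau_N^1$ is equidistant. Part (b) of the following theorem is
\cite[Theorem 3.6]{GGL}.

\begin{theorem}\label{thm:equidistant}
\begin{enumerate}[{\rm (a)}]
\item For all $N\ge1$ one has
\[
 \frac1{16}K(N^{-\frac12},F)^2\le a_X^{\opt}(F;\tau_N^1)^2+\frac{c_1}N
 \le K(N^{-\frac12},F)^2 .
\]
\item For $\theta\in(0,1)$ and $q\in[1,\infty]$, each of the following
conditions is equivalent to $F\in\B_{2,q}^\theta$, where for {\rm(iii)} we
assume \eqref{eq:nonzero}:
\begin{enumerate}[{\rm (i)}]
\item $\big(N^{\frac\theta2-\frac1q}a_X^{\opt}(F;\tau_N^1)\big)_{N\ge1}\in\ell_q$.
\item $\big(N^{\frac\theta2-\frac1q}a_S^{\simp}(F;\tau_N^1)\big)_{N\ge1}\in\ell_q$.
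\item $\big(N^{\frac\theta2-\frac1q}a_S^{\opt}(F;\tau_N^1)\big)_{N\ge1}\in\ell_q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Part (a)}: For $h>0$ put
\[ \Phi(h):=\int_0^1\min\{1-t,h\}\,H_X^2(t)\,dt . \]
For $n\ge2$ and $h\le1$, integration by parts gives
\[
 \int_0^1\min\{1-t,h\}\,n(n-1)t^{n-2}dt=\int_{1-h}^1nt^{n-1}dt=1-(1-h)^n .
\]
By \eqref{eq:H} this means that
\begin{equation}\label{eq:Phi}
 \Lambda(h)=c_1h+\Phi(h),\qquad h\in(0,1].
\end{equation}
Now let $h=1/N$ and $\tau=\tau_N^1$. From $\rho_\tau(t)\le\min\{1-t,h\}$ we get
$D_X(\tau)^2\le\Phi(h)$. For the opposite direction consider
$g(t):=\rho_\tau(t)-\min\{1-t,h/2\}$. This function is non-negative on
$[0,h/2]$ and zero on $[1-h/2,1)$. In between it is odd about each point of the
net:
\[ g(t_k\pm r)=\pm(h/2-r)\qquad\text{for }0<r<h/2,\ 1\le k\le N-1 . \]
Since $H_X$ is non-decreasing,
\[
 D_X(\tau)^2-\Phi(h/2)\ge\sum_{k=1}^{N-1}\int_0^{h/2}
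 \Big(\frac h2-r\Big)\big[H_X^2(t_k+r)-H_X^2(t_k-r)\big]dr\ge0 .
\]
As $\Phi(h/2)\ge\Phi(h)/2$, we arrive at
$\Lambda(h)/2\le D_X(\tau)^2+c_1h\le\Lambda(h)$. Lemma \ref{lem:K} and Theorem
\ref{thm:reduction}(i) complete the proof of (a).
\smallskip

\underline{Part (b)}: Let $e_N$ be one of the three errors, and let $N\ge4m$,
so that $\delta\le1/2$. By (a) and Theorem \ref{thm:reduction} there is a
$C=C(m)$ with
\begin{align*}
 e_N&\le C\big[K(N^{-\frac12},F)+N^{-\frac12}\|F\|\big],\\
 K(N^{-\frac12},F)&\le C\big[e_N+N^{-\frac12}\|F\|\big].
\end{align*}
Because $\theta<1$, the sequence $(N^{\frac\theta2-\frac1q-\frac12})_{N\ge1}$
belongs to $\ell_q$. The assertion follows from \eqref{eq:discrete}.
\end{proof}

The last theorem contains both parts of \cite[Theorem 3.8]{GGL}.

\begin{theorem}\label{thm:adapted}
For $\theta\in(0,1]$ and $Y\in\{X,S\}$ let
\[ L_Y:=\frac1{2\theta}\int_0^1(1-t)^{1-\theta}H_Y^2(t)\,dt\in[0,\infty]. \]
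\begin{enumerate}[{\rm (a)}]
\item One has
\[
 \lim_{N\to\infty}N\,a_X^{\opt}(F;\tau_N^\theta)^2=L_X
 \quad\text{and}\quad
 \lim_{N\to\infty}N\,a_S^{\simp}(F;\tau_N^\theta)^2=L_S ,
\]
and under \eqref{eq:nonzero} also
$\lim_{N\to\infty}N\,a_S^{\opt}(F;\tau_N^\theta)^2=L_S$.
\item $F\in\B_{2,2}^\theta\iff L_X<\infty\iff L_S<\infty$.
\end{enumerate}
Hence, for each of the errors $e_N$ in {\rm (a)}, one has
$F\in\B_{2,2}^\theta$ if and only if $\sup_N\sqrt N\,e_N<\infty$.
\end{theorem}

\begin{proof}
\underline{Part (a)}: Let $\tau=\tau_N^\theta$ and
$\beta(t):=(1-t)^{1-\theta}/\theta$. The points of the net satisfy
$\int_{t_{k-1}}^{t_k}du/\beta(u)=1/N$. Since $\beta$ is non-increasing, this
implies
\begin{equation}\label{eq:dom}
 N\rho_\tau(t)\le\beta(t)\ \text{ on }[0,1),\qquad |\tau|\le\frac1{\theta N}.
\end{equation}
By the mean value theorem it also implies $N\Delta_k=\beta(\eta_k)$ for some
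$\eta_k\in[t_{k-1},t_k]$. For each integer $j\ge0$ there are therefore
$\xi_k\in[t_{k-1},t_k]$ with
\[
 N\int_0^1\rho_\tau(t)\,t^j\,dt=\frac N2\sum_{k=1}^N\xi_k^j\Delta_k^2
 =\frac12\sum_{k=1}^N\beta(\eta_k)\,\xi_k^j\,\Delta_k
 \ \longrightarrow\ \frac12\int_0^1\beta(t)\,t^j\,dt ,
\]
as $\beta$ and $t^j$ are continuous on $[0,1]$. By \eqref{eq:dom}, the
left-hand side never exceeds twice its limit. Multiply by the non-negative
Taylor coefficients of $H_Y^2$ and sum over $j$. Dominated convergence (if
$L_Y<\infty$) or Fatou's lemma (if $L_Y=\infty$) gives
\[ \lim_{N\to\infty}N\,D_Y(\tau_N^\theta)^2=L_Y . \]
Now (a) follows from Theorem \ref{thm:reduction}, because $\delta\to0$.
\smallskip

\underline{Part (b)}: By Theorem \ref{thm:reduction}(iii) and \eqref{eq:dom},
\[
 \sqrt N\,|D_S(\tau_N^\theta)-D_X(\tau_N^\theta)|\le\sqrt{m/\theta}\,\|F\|,
\]
so $L_X$ is finite if and only if $L_S$ is. For $\theta=1$ we have
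$2L_X=\sum_{n\ge2}nc_n$, which is finite exactly when $F\in\DD_{1,2}$. Let
$\theta<1$. By Lemma \ref{lem:K}, $F\in\B_{2,2}^\theta$ means that
$\int_0^1h^{-\theta-1}\Lambda(h)\,dh<\infty$. In view of \eqref{eq:Phi} and
$\Phi\le\|F\|^2$, this is equivalent to the finiteness of
\[
 \int_0^\infty h^{-\theta-1}\Phi(h)\,dh
 =\int_0^1\frac{(1-t)^{1-\theta}}{\theta(1-\theta)}\,H_X^2(t)\,dt
 =\frac{2L_X}{1-\theta},
\]
where we used Fubini's theorem.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Fix $\theta\in(0,1)$ and choose constant kernels $f_n$ such that
$c_n=n^{-1-\theta}$ for $n\ge1$. Then $F\in\M$, and $\Lambda(h)$ is comparable
to $\sum_nn^{-1-\theta}\min\{1,nh\}$, hence to $h^\theta$. By Theorem
\ref{thm:equidistant}(a), the error $a_X^{\opt}(F;\tau_N^1)$ has the exact order
$N^{-\theta/2}$. By Theorem \ref{thm:adapted}, the nets $\tau_N^\eta$ achieve
the order $N^{-1/2}$ if and only if $\eta<\theta$.
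\end{example}

\begin{example}
Assumption \eqref{eq:nonzero} cannot be omitted from the statements on
$a_S^{\opt}$ in Theorems \ref{thm:equidistant} and \ref{thm:adapted}. Let
$(\pi_t)$ be a Poisson process of rate one, $X_t=t-\pi_t$ and
$F=X_1\in\M\cap\DD_{1,2}$. Then $S_t=e^t\one_{\{\pi_t=0\}}$. With $B$ from the
proof of Corollary \ref{cor:simopt} we get
\[
 a_S^{\opt}(F;\tau)^2\ge\|B\|^2=\sum_{k=1}^N(1-e^{-t_{k-1}})\Delta_k
 \longrightarrow\frac1e\qquad\text{as }|\tau|\to0 .
\]
\end{example}

\end{document}
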